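\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}_c}
\newcommand{\I}{\mathcal{I}^c}
\newcommand{\F}{\mathcal{F}^c}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\begin{center}
{\LARGE Normalized Solutions of Nonlinear Dirac Equations\\[4pt] and Their Nonrelativistic Limit by a Single Minimization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent{\bf Abstract}:
{\small We give a short proof of the theorems of Chen, Ding, Guo and Wang on the problem
\[
\begin{cases}
-ic\sum\limits_{k=1}^3\alpha_k\partial_k u+mc^2\beta u-\Gamma*(K|u|^\kappa)K|u|^{\kappa-2}u-P|u|^{s-2}u=\omega u,\\
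\displaystyle\int_{\R^3}|u|^2dx=1.
\end{cases}
\]
They state that solutions exist when the speed of light $c$ is large, converge along a sequence $c_n\to\infty$ to a normalized ground state of a nonlinear Schr\"odinger equation, and decay exponentially, uniformly in $c$. We add to the energy the squared $L^2$-norm of the residual of the equation, divided by $mc^2$. This reverses the sign of the negative part of the kinetic energy, and the solution becomes a local minimizer in $H^1$. No spectral decomposition, min-max scheme or reduction map is needed. The proof also extends the range of the exponent from $2<s\le 8/3$ to $2<s<10/3$.}

\medskip
\noindent{\bf AMS} Subject Classification: {\small 35Q40, 35J50, 35A15.}

\section{Introduction}

This paper concerns solutions $u:\R^3\to\C^4$ with unit $L^2$-norm of the equation
\begin{equation}\tag{NDE}\label{NDE}
\D u-\omega u=N(u),\qquad N(u):=\Gamma*(K|u|^\kappa)K|u|^{\kappa-2}u+P|u|^{s-2}u .
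\end{equation}
Here $\D=-ic\,\alpha\cdot\nabla+mc^2\beta$ is the free Dirac operator with mass $m>0$ and speed of light $c>0$. In terms of the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$,
\[
\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
\]
Our goal is an elementary construction of such solutions from which their behavior as $c\to\infty$ can be read off.

\subsection{Motivations}

Equation \eqref{NDE} is modeled on the Dirac--Slater equation, in which a nonlocal Coulomb term is combined with a local exchange term. Its energy is strongly indefinite, because the spectrum of $\D$ is unbounded in both directions.

For the \emph{fixed frequency problem}, where $\omega$ is given, the variational theory goes back to Esteban and S\'er\'e \cite{ES95}. In the \emph{normalized problem}, $\omega$ is an unknown multiplier. Buffoni and Jeanjean \cite{BJ} and Buffoni, Esteban and S\'er\'e \cite{BES} treated indefinite elliptic problems of this kind by Lyapunov--Schmidt reduction, and Ding, Yu and Zhao \cite{DYZ} carried that approach over to a Dirac equation. Nolasco \cite{N} and Coti Zelati and Nolasco \cite{CN} used a min-max scheme on the $L^2$-sphere, maximizing over the negative spectral directions and then minimizing over the positive ones.

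The nonrelativistic limit of normalized solutions was studied for the Dirac--Fock equations by Esteban and S\'er\'e \cite{ES01}, and for \eqref{NDE} by Chen, Ding, Guo and Wang \cite{CDGW}, who used the min-max scheme. Chen, Ding and Guo \cite{CDG} reached all pure powers $2<s<3$ by minimizing the reduced functional locally and comparing its level with the Schr\"odinger ground state energy. Recently, Wang and Chang \cite{WC1,WC2} treated singular weights, and an additional defocusing power of arbitrary growth, again by spectral reduction.

The proofs in \cite{CDG,CDGW,CN,WC1,WC2} follow a common plan. One splits $H^{1/2}$ into spectral subspaces, solves a family of maximization problems, proves that the maximizer is unique and depends smoothly on the parameter, and estimates the reduced functional. Convergence in $H^1$ then calls for separate regularity and a priori estimates. We show that the theorems of \cite{CDGW} can be proved without these steps.

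\subsection{Main Results}

The hypotheses are those of \cite{CDGW}:

\medskip
$(K_1)$ $K\in\mathcal C^1(\R^3,(0,\infty))$, and $K(x)\to0$ as $|x|\to\infty$.

$(P_1)$ $P\in\mathcal C^1(\R^3,(0,\infty))$, and $P(x)\to0$ as $|x|\to\infty$.

$(P_2)$ For some $C>0$ and $\mu\in(0,\frac{10-3s}{2})$, we have $P(x)\ge C\varepsilon^\mu P(\varepsilon x)$ for all $x$ and all small $\varepsilon>0$.

$(\Gamma_1)$ $\Gamma\in L_w^{6/(14-6\kappa)}(\R^3)\cap\mathcal C(\R^3\setminus\{0\},(0,\infty))$, where $L^p_w$ is the weak Lebesgue space.

\medskip
The potential energy and the Schr\"odinger energy are
\[
\Psi(u)=\frac1\kappa\int_{\R^3}\Gamma*(K|u|^\kappa)K|u|^\kappa dx+\frac2s\int_{\R^3}P|u|^sdx,
\qquad
\E(u)=\frac1{2m}\|\nabla u\|_{L^2}^2-\Psi(u).
\]
We take $\Gamma$ to be even, as is implicit in \cite{CDGW}. Indeed, solutions and ground states are defined there through functionals in which $\Gamma$ enters only by way of $\Psi$, and replacing $\Gamma$ by its even part preserves both $\Psi$ and $(\Gamma_1)$.

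For $s\le8/3$, the next three statements contain Theorems 1.1--1.3 of \cite{CDGW}.

\begin{theorem}\label{T1}
Let $\kappa\in[2,7/3)$ and $s\in(2,10/3)$, and assume $(K_1)$, $(P_1)$, $(P_2)$, $(\Gamma_1)$. For every sufficiently large $c$, equation \eqref{NDE} has a solution $(\omega_c,u_c)\in(0,mc^2)\times H^1(\R^3,\C^4)$ with $\|u_c\|_{L^2}=1$, and
\[
-\infty<\liminf_{c\to\infty}(\omega_c-mc^2)\le\limsup_{c\to\infty}(\omega_c-mc^2)<0 .
\]
\end{theorem}

Write the solutions that we construct as $u_c=(f_c,g_c)^T$ with $f_c,g_c:\R^3\to\C^2$, and put $\nu_c=2m(mc^2-\omega_c)$. By Theorem \ref{T1}, all limit points of $\nu_c$ as $c\to\infty$ are finite and positive.

\begin{theorem}\label{T2}
Let $c_n\to\infty$ and $\nu_{c_n}\to\nu$. Then, along a subsequence,
\[
f_{c_n}\to h,\qquad g_{c_n}\to0\qquad\text{in }H^1(\R^3,\C^2),
\]
where $h$ solves
\begin{equation}\tag{NSE}\label{NSE}
-\Delta h+\nu h=2mN(h),\qquad \|h\|_{L^2}=1,
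\end{equation}
and is a ground state, that is,
\[
\E(h)=e_\infty:=\inf\{\E(v):v\in H^1(\R^3,\C^2),\ \|v\|_{L^2}=1\}.
\]
\end{theorem}

In particular, Theorem \ref{T2} applies with the value of $\nu$ in the next statement.

\begin{theorem}\label{T3}
The family $\{u_c\}$ is bounded in $L^\infty(\R^3,\C^4)$. If $\nu=\liminf_{c\to\infty}\nu_c$ and $0<\delta<\sqrt\nu$, then there are $c_0,C>0$ such that
\[
|u_c(x)|\le Ce^{-\delta|x|}\qquad\text{for all }x\in\R^3,\ c>c_0 .
\]
\end{theorem}

The range $8/3<s<3$ was posed as a problem at the end of \cite{CDGW}; for a pure power it was settled in \cite{CDG}. Here it requires no extra argument, and neither does $3\le s<10/3$.

Let us explain the method. Put $H_c=\D-mc^2$. The relation $\D^2=-c^2\Delta+m^2c^4$ reads $H_c^2+2mc^2H_c=-c^2\Delta$, so the kinetic energy is a difference of two squares:
\begin{equation}\label{squares}
(H_cu,u)=\frac1{2m}\|\nabla u\|_{L^2}^2-\frac1{2mc^2}\|H_cu\|_{L^2}^2,\qquad u\in H^1 .
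\end{equation}
On the set where we work, the residual $r(u)$ of the equation differs from $H_cu$ by a bounded term. Adding $\|r(u)\|_{L^2}^2/(mc^2)$ to the energy therefore turns the minus sign in \eqref{squares} into a plus sign, up to an error $\mathcal O(1/c)$. The derivative of the new functional in a tangent direction $z$ is, to leading order, a multiple of $(r(u),\D z)$. Since $\D$ is invertible, the residual must vanish at a minimizer.

Adding the squared residual of the optimality condition to a Lagrangian is a classical device in finite-dimensional optimization, due to Di Pillo and Grippo \cite{DG}. Taking the multiplier to be a least-squares function of the unknown goes back to Fletcher \cite{F}. For the linear Dirac equation, the square and the inverse of the operator were used against variational collapse in \cite{WK} and \cite{HK}, respectively. In \cite{CDGW,ES01}, the formula for $\D^2$ gives $H^1$ bounds for solutions already constructed. What we contribute is the use of such a penalty as an existence proof for \eqref{NDE}, in Lemmas \ref{level} and \ref{descent}.

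Section 2 collects elementary facts about $\D$ and $N$. Theorem \ref{T1} is proved in Section 3, and Theorems \ref{T2} and \ref{T3} in Section 4. Apart from textbook inequalities and Rellich's theorem, the only result we quote is Ekeland's principle.

\medskip
\textbf{Notations.}
\begin{itemize}
\item $(u,v)=\Re\int_{\R^3}u\cdot\bar v\,dx$, and $S=\{u\in H^1(\R^3,\C^4):\|u\|_{L^2}=1\}$.
\item A function $v$ with values in $\C^2$ is identified with $(v,0)^T$.
\item The constants in $C$, $\lesssim$ and $\mathcal O(\cdot)$ never depend on $c$. We always assume $c\ge\max\{1,1/m\}$.
\end{itemize}

\section{Preliminary Results}

We begin with two standard consequences of $\D^2=-c^2\Delta+m^2c^4$; see also \cite{T}. First, $\D:H^1\to L^2$ is invertible and $\|\D u\|_{L^2}^2=c^2\|\nabla u\|_{L^2}^2+m^2c^4\|u\|_{L^2}^2$. Hence
\begin{equation}\label{inverse}
\|\D^{-1}w\|_{L^2}\le\frac{\|w\|_{L^2}}{mc^2},\qquad
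\|\D^{-1}w\|_{H^1}\le\frac{\|w\|_{L^2}}{c}.
\end{equation}
Second, let $\omega=mc^2+\lambda\in(0,mc^2)$ and $k=(-2m\lambda-\lambda^2/c^2)^{1/2}>0$. Then $(\D-\omega)(\D+\omega)=c^2(-\Delta+k^2)$, so $H_c-\lambda:H^1\to L^2$ has the bounded inverse
\begin{equation}\label{resolvent}
(H_c-\lambda)^{-1}=\Big(m(I+\beta)+\frac{\lambda}{c^2}-\frac ic\,\alpha\cdot\nabla\Big)(-\Delta+k^2)^{-1}.
\end{equation}

\begin{lemma}[\bf Ekeland's principle \cite{E}]\label{ekeland}
Let $F$ be a continuous real function, bounded from below, on a nonempty complete metric space $(X,d)$. For each $n\ge1$ there is $u_n\in X$ such that $F(u_n)\le\inf_XF+\frac1n$ and $F(w)\ge F(u_n)-\frac1nd(w,u_n)$ for all $w\in X$.
\end{lemma}

\begin{lemma}\label{nonlin}
Under the hypotheses of Theorem \ref{T1}, the following hold.
\begin{itemize}
\item[(i)] The maps $N:H^1\to L^2$ and $u\mapsto\Gamma*(K|u|^\kappa):H^1\to L^\infty$ are Lipschitz on bounded sets, and take weakly convergent sequences to strongly convergent ones.
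\item[(ii)] $\Psi\in\mathcal C^1(H^1,\R)$, $d\Psi(u)[v]=2(N(u),v)$, and $0\le\Psi(u)\le(N(u),u)$.
\item[(iii)] There is $C_0>0$ such that $\Psi(u)\le\frac1{4m}\|\nabla u\|_{L^2}^2+C_0$ for all $u\in S$.
\item[(iv)] $-\infty<e_\infty<0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The exponents $q=\frac2{5-2\kappa}$ and $p=\frac2{2\kappa-3}$ are conjugate. Since $q<\frac6{14-6\kappa}$, assumption $(\Gamma_1)$ gives $\Gamma\mathbf 1_{\{\Gamma>1\}}\in L^q$. By H\"older's inequality,
\begin{equation}\label{conv}
\|\Gamma*\rho\|_{L^\infty}\lesssim\|\rho\|_{L^1}+\|\rho\|_{L^p}.
\end{equation}
Let $W\in\{K,P\}$, and let $a,b\ge1$ satisfy $2\le ab<6$. For $T(u)=|u|^a$ or $T(u)=|u|^{a-1}u$, the mean value theorem and H\"older's inequality give
\[
\|WT(u)-WT(v)\|_{L^b}\le a\big(\|u\|_{L^{ab}}+\|v\|_{L^{ab}}\big)^{a-1}\|W(u-v)\|_{L^{ab}} .
\]
Multiplication by $W$ is compact from $H^1$ to $L^{ab}$, by Rellich's theorem and because $W$ is bounded and vanishes at infinity. So $WT:H^1\to L^b$ has both properties stated in (i). We apply this with $(a,b)=(\kappa,1)$ and $(\kappa,p)$ to $K|u|^\kappa$, with $(\kappa-1,2)$ to $K|u|^{\kappa-2}u$, and with $(s-1,2)$ to $P|u|^{s-2}u$. In each case $2\le ab<14/3$. Together with \eqref{conv}, this proves (i).

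(ii) The maps $u\mapsto K|u|^\kappa\in L^1\cap L^p$ and $u\mapsto P|u|^s\in L^1$ are $\mathcal C^1$ on $H^1$. The bilinear form $\int(\Gamma*\rho_1)\rho_2\,dx$ is symmetric, and it is bounded on $L^1\cap L^p$ by \eqref{conv}. The chain rule gives the formula for $d\Psi$. The inequalities hold because $\Gamma,K,P>0$ and $\frac1\kappa,\frac2s\le1$.

(iii) For $u\in S$ and $2\le\ell\le6$, the Gagliardo--Nirenberg inequality reads $\|u\|_{L^\ell}\lesssim\|\nabla u\|_{L^2}^{3/2-3/\ell}$. Hence, by \eqref{conv},
\[
\Psi(u)\lesssim\|u\|_{L^\kappa}^{2\kappa}+\|u\|_{L^\kappa}^\kappa\|u\|_{L^{\kappa p}}^\kappa+\|u\|_{L^s}^s
\lesssim\|\nabla u\|_{L^2}^{3\kappa-6}+\|\nabla u\|_{L^2}^{3/2}+\|\nabla u\|_{L^2}^{3s/2-3}.
\]
The three exponents lie in $[0,2)$, and (iii) follows.

(iv) By (iii), $e_\infty\ge-C_0$. For the upper bound we use the same scaling as \cite{CDGW}. Fix $v\in H^1(\R^3,\C^2)$ with $\|v\|_{L^2}=1$, and let $v_\varepsilon(x)=\varepsilon^{3/2}v(\varepsilon x)$. By $(P_2)$,
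\[
\E(v_\varepsilon)\le\frac{\varepsilon^2}{2m}\|\nabla v\|_{L^2}^2-C\varepsilon^{\mu+3s/2-3}\int_{\R^3}P|v|^sdx .
\]
This is negative for small $\varepsilon$, since $\mu+3s/2-3<2$.
\end{proof}

\section{The existence of normalized solutions}

For $u\in S$ we define the energy (with the rest energy $mc^2$ subtracted), the multiplier and the residual by
\[
\I(u)=(H_cu,u)-\Psi(u),\qquad \lambda(u)=(H_cu-N(u),u),\qquad r(u)=H_cu-N(u)-\lambda(u)u .
\]
If $r(u)=0$, then $u$ solves \eqref{NDE} with $\omega=mc^2+\lambda(u)$. Since $r(u)$ is the component of $H_cu-N(u)$ orthogonal to $u$,
\begin{equation}\label{orth}
(r(u),u)=0,\qquad \|r(u)\|_{L^2}=\min_{\lambda\in\R}\|H_cu-N(u)-\lambda u\|_{L^2}.
\end{equation}

\subsection{The penalized functional}

Let $[u]_c^2=\|\nabla u\|_{L^2}^2+c^{-2}\|H_cu\|_{L^2}^2$ and $R=\sqrt{4m(C_0+1)}$, with $C_0$ from Lemma \ref{nonlin}. We set
\[
\F(u)=\I(u)+\frac1{mc^2}\|r(u)\|_{L^2}^2,\qquad X_c=\{u\in S:[u]_c\le R\},\qquad e_c=\inf_{X_c}\F .
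\]
The set $X_c$ is closed in $H^1$, and $\F$ is continuous on it. By \eqref{squares} and Lemma \ref{nonlin}(i),
\begin{equation}\label{bounds}
\|u\|_{H^1}+\|N(u)\|_{L^2}+|\lambda(u)|\le C,\qquad \|H_cu\|_{L^2}\le Rc\qquad\text{for all }u\in X_c .
\end{equation}

\begin{lemma}\label{level}
Uniformly for $u\in X_c$,
\begin{equation}\label{flip}
\F(u)=\frac1{2m}[u]_c^2-\Psi(u)+\mathcal O(1/c).
\end{equation}
For large $c$, the set $X_c$ is nonempty, $e_c$ is finite, and $\F(u)>0$ whenever $u\in X_c$ and $[u]_c=R$. Moreover, $\limsup_{c\to\infty}e_c\le e_\infty$.
\end{lemma}

\begin{proof}
By \eqref{bounds}, $\|r(u)\|_{L^2}^2=\|H_cu\|_{L^2}^2+\mathcal O(c)$. Together with \eqref{squares}, this gives \eqref{flip}. Lemma \ref{nonlin}(iii) now yields $\F(u)\ge\frac1{4m}[u]_c^2-C_0-C/c$. So $\F$ is bounded below on $X_c$, and $\F(u)\ge1-C/c$ if $[u]_c=R$.

Let $v\in\mathcal C_0^\infty(\R^3,\C^2)$ satisfy $\|v\|_{L^2}=1$ and $\E(v)<0$. Then $\|\nabla v\|_{L^2}<R$ by Lemma \ref{nonlin}(iii). We complete $v$ with the usual lower component and use $(\sigma\cdot\nabla)^2=\Delta$:
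\[
w_c=\Big(v,\,-\frac{i}{2mc}\,\sigma\cdot\nabla v\Big)^T,\qquad H_cw_c=\Big(-\frac{\Delta v}{2m},\,0\Big)^T .
\]
Thus $\tilde w_c=w_c/\|w_c\|_{L^2}$ tends to $v$ in $H^1$, and $[\tilde w_c]_c\to\|\nabla v\|_{L^2}$. Hence $\tilde w_c\in X_c$ for large $c$, and $\F(\tilde w_c)\to\E(v)$ by \eqref{flip}. By density and Lemma \ref{nonlin}(iv), such $v$ exist with $\E(v)$ arbitrarily close to $e_\infty$.
\end{proof}

\subsection{Minimization problem}

The next lemma shows that $\F$ can be decreased along $S$ at any point of $X_c$ that is not a solution.

\begin{lemma}\label{descent}
For all large $c$ and every $u\in X_c$, there is a curve $u_t\in S$ such that, as $t\downarrow0$,
\[
\|u_t-u\|_{H^1}\le t\|r(u)\|_{L^2}+o(t),\qquad
\F(u_t)\le\F(u)-\frac{t}{mc^2}\|r(u)\|_{L^2}^2+o(t).
\]
The terms $o(t)$ may depend on $c$ and $u$.
\end{lemma}

\begin{proof}
Write $r=r(u)$ and $\lambda=\lambda(u)$, and put
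\[
\theta=(\D^{-1}r,u),\qquad z=\D^{-1}r-\theta u,\qquad u_t=\frac{u-tz}{\|u-tz\|_{L^2}} .
\]
Since $(z,u)=0$, we have $u_t=u-tz+o(t)$ in $H^1$. By \eqref{inverse} and \eqref{bounds},
\begin{equation}\label{z}
|\theta|\le\frac{\|r\|_{L^2}}{mc^2},\qquad \|z\|_{H^1}\le\frac Cc\|r\|_{L^2},
\end{equation}
which gives the first assertion. Since $(r,u)=0$ and $\|H_cu\|_{L^2}\le Rc$, we also get
\begin{equation}\label{main}
(r,\D z)=\|r\|_{L^2}^2-\theta\,(r,H_cu)\ge\Big(1-\frac R{mc}\Big)\|r\|_{L^2}^2 .
\end{equation}

We now expand the two terms of $\F$. By Lemma \ref{nonlin}(ii) and $(z,u)=0$,
\begin{equation}\label{first}
\I(u_t)=\I(u)-2t(r,z)+o(t).
\end{equation}
For the residual, we apply \eqref{orth} at $u_t$ with the old multiplier $\lambda$. Using \eqref{bounds} and the Lipschitz bound for $N$, we find
\begin{align*}
\|r(u_t)\|_{L^2}&\le\big\|r+H_c(u_t-u)-\lambda(u_t-u)-\big(N(u_t)-N(u)\big)\big\|_{L^2}\\
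&\le\|r-tH_cz\|_{L^2}+Ct\|z\|_{H^1}+o(t).
\end{align*}
Squaring and using \eqref{z}, we obtain
\begin{equation}\label{second}
\|r(u_t)\|_{L^2}^2\le\|r\|_{L^2}^2-2t(r,H_cz)+\frac{Ct}c\|r\|_{L^2}^2+o(t).
\end{equation}
Since $mc^2+H_c=\D$, adding $mc^2$ times \eqref{first} to \eqref{second} gives
\[
mc^2\big(\F(u_t)-\F(u)\big)\le-2t(r,\D z)+\frac{Ct}c\|r\|_{L^2}^2+o(t).
\]
By \eqref{main}, the right side is at most $-t\|r\|_{L^2}^2+o(t)$ once $c\ge C+2R/m$. This threshold does not depend on $u$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Fix $c$ so large that Lemmas \ref{level} and \ref{descent} apply and $e_c<e_\infty/2$. Let $\{u_n\}$ be given by Lemma \ref{ekeland} for $\F$ on $X_c$, with the $H^1$ distance. For large $n$ we have $\F(u_n)<0$, so $[u_n]_c<R$. The curve of Lemma \ref{descent} starting at $u_n$ therefore stays in $X_c$ for small $t$. Inserting it in Ekeland's inequality and letting $t\downarrow0$, we get
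\[
\frac1{mc^2}\|r(u_n)\|_{L^2}^2\le\frac1n\|r(u_n)\|_{L^2}.
\]
Hence $r(u_n)\to0$ in $L^2$.

By \eqref{bounds} and Lemma \ref{nonlin}(ii), $-C\le\lambda(u_n)\le\I(u_n)\le\F(u_n)$. Along a subsequence, $u_n\rightharpoonup u_c$ in $H^1$ and $\lambda(u_n)\to\lambda_c$, where
\begin{equation}\label{lambda}
-C\le\lambda_c\le e_\infty/2<0 .
\end{equation}
In particular, $\omega_c:=mc^2+\lambda_c\in(0,mc^2)$ for large $c$. By Lemma \ref{nonlin}(i),
\[
(H_c-\lambda_c)u_n=N(u_n)+r(u_n)+(\lambda(u_n)-\lambda_c)u_n\to N(u_c)\quad\text{in }L^2 .
\]
So $u_n\to u_c$ in $H^1$ by \eqref{resolvent}. We conclude that
\begin{equation}\label{solution}
u_c\in X_c,\qquad \F(u_c)=e_c,\qquad u_c=(H_c-\lambda_c)^{-1}N(u_c).
\end{equation}
Thus $(\omega_c,u_c)$ is a normalized solution, and \eqref{lambda} is the required bound on $\omega_c-mc^2$.
\end{proof}

\section{Nonrelativistic Limits of the Normalized Solutions}

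Both remaining theorems follow from \eqref{solution} and the formula \eqref{resolvent}. For $\lambda=\lambda_c$, the number $k=k_c$ in that formula satisfies $k_c^2=\nu_c-\lambda_c^2/c^2$. By \eqref{lambda}, it stays in a compact subset of $(0,\infty)$.

\begin{proof}[\bf Proof of Theorem \ref{T2}]
By \eqref{bounds}, a subsequence of $\{u_{c_n}\}$ converges weakly in $H^1$ to some $u$. Then $N(u_{c_n})\to N(u)$ in $L^2$ and $k_{c_n}^2\to\nu$, so
\[
(-\Delta+k_{c_n}^2)^{-1}N(u_{c_n})\to(-\Delta+\nu)^{-1}N(u)\quad\text{in }H^2 .
\]
By \eqref{solution} and \eqref{resolvent}, $u_{c_n}$ converges strongly in $H^1$, and its limit is
\[
u=m(I+\beta)(-\Delta+\nu)^{-1}N(u).
\]
Since $I+\beta=\operatorname{diag}(2,2,0,0)$ and $\|u\|_{L^2}=1$, this says that $u=(h,0)^T$ and that $h$ solves \eqref{NSE}. Finally, \eqref{flip} gives $\E(u_c)\le\F(u_c)+C/c=e_c+C/c$. By Lemma \ref{level},
\[
e_\infty\le\E(h)=\lim_{n\to\infty}\E(u_{c_n})\le\limsup_{c\to\infty}e_c\le e_\infty .\qedhere
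\]
\end{proof}

For the decay we start from the Green function, as in \cite{CDGW}, and finish with a comparison argument of Slaggie--Wichmann type \cite{SW}.

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Fix $\delta<\delta'<\sqrt\nu=\liminf_{c\to\infty}k_c$. The operator $(-\Delta+k^2)^{-1}$ is convolution with $e^{-k|x|}/(4\pi|x|)$. By \eqref{resolvent}, the convolution kernel of $(H_c-\lambda_c)^{-1}$ is therefore bounded in norm by
\[
G(x)=C|x|^{-2}e^{-\delta'|x|}
\]
for large $c$, and for the whole family if $\delta'$ is small. Note that $G\in L^\ell$ for $1\le\ell<3/2$. By \eqref{solution} and Lemma \ref{nonlin}(i),
\begin{equation}\label{pointwise}
|u_c|\le G*|N(u_c)|,\qquad |N(u_c)|\lesssim K|u_c|^{\kappa-1}+P|u_c|^{s-1}.
\end{equation}
The exponents $\kappa-1$ and $s-1$ lie in $[1,7/3)$, and $\{u_c\}$ is bounded in $L^2\cap L^6$. Since $\frac52\cdot\frac73<6$ and $4\cdot\frac73<10$, Young's inequality gives in turn
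\[
\|u_c\|_{L^{10}}\le\|G\|_{L^{10/7}}\|N(u_c)\|_{L^{5/2}}\le C,\qquad
\|u_c\|_{L^\infty}\le\|G\|_{L^{4/3}}\|N(u_c)\|_{L^4}\le C .
\]
Also, $u_c$ is continuous, being the convolution of an $L^{4/3}$ kernel with an $L^4$ function.

Let $\phi(x)=e^{-\delta|x|}$ and $A=\int_{\R^3}G(x)e^{\delta|x|}dx$, so that $G*1\le A$ and $G*\phi\le A\phi$. The $L^\infty$ bound gives $|N(u_c)|\lesssim(K+P)|u_c|$. Hence $|N(u_c)|\le|u_c|/(2A)$ outside a ball independent of $c$, and $|N(u_c)|\le M\phi$ inside it, with $M$ independent of $c$. By \eqref{pointwise},
\[
|u_c|\le\frac1{2A}\,G*|u_c|+AM\phi .
\]
By induction, $|u_c|\le2^{-j}\|u_c\|_{L^\infty}+2AM\phi$ for every $j\ge0$. Letting $j\to\infty$ completes the proof.
\end{proof}

\noindent\textbf{Final remark.}
Since $\F=\I$ at normalized solutions, $u_c$ has the least energy among the normalized solutions in $X_c$. We do not claim that it coincides with the min-max solution constructed in \cite{CDGW}; the statements of the three theorems there do not involve that characterization.

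\end{document}
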